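\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{cucu}{Cuculescu's construction \cite{Cu}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\EE}{\mathbb{E}}
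\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}

\begin{document}

\title[Noncommuting Haar shifts for arbitrary measures]{Weak type $(1,1)$ for Haar shifts with noncommuting symbols and arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the row/column weak-type $(1,1)$ estimate for operator-valued Haar shifts with noncommuting symbols over an arbitrary locally finite Borel measure. The constant grows linearly with the complexity, and this is optimal. The main tool is a splitting of an integrable operator into a column part and a row part, each of which has a one-sided Gundy decomposition at every height. The splitting exists for all noncommutative filtrations. It therefore also removes the regularity hypothesis from the known weak-type estimates for martingale transforms and paraproducts with noncommuting coefficients.
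\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a locally finite Borel measure on $\R^d$ and let $\D=\bigcup_k\D_k$ be a dyadic lattice, where $\D_k$ consists of the cubes of side $2^{-k}$. We write $\D(Q)$ for the dyadic subcubes of $Q$, including $Q$, and $\D_j(Q)$ for those lying $j$ generations below $Q$. As in \cite{LMP,CL}, a \emph{generalized Haar system} is a family $\Phi=\{\phi_Q\}_{Q\in\D}$ in which $\phi_Q$ vanishes outside $Q$, is constant on each child of $Q$, and has norm $1$ or $0$ in $L_2(\mu)$. The system is \emph{cancellative} if every $\phi_Q$ has integral zero.

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\nu$, and equip $\A=L_\infty(\mu)\overline\otimes\M$ with the trace $\tau=\int\nu\,d\mu$. We write $\|\cdot\|_p$ for the norm of $L_p(\A)$ and $\|f\|_{1,\infty}=\sup_{t>0}t\,\tau\{|f|>t\}$. A function is \emph{simple} if it is a finite sum of terms $1_Q\otimes a$ with $Q\in\D$ and $a\in L_1(\M)\cap\M$. Given two generalized Haar systems $\Phi$ and $\Psi$, cancellative or not, a \emph{column Haar shift} of complexity $(r,s)$ is a bounded operator on $L_2(\A)$ of the form
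\begin{equation}\label{eq:shift}
\Sha f=\sum_{Q\in\D}A_Qf,\qquad
A_Qf=\sum_{R\in\D_r(Q)}\ \sum_{S\in\D_s(Q)}\alpha^Q_{R,S}\,\langle f,\phi_R\rangle\,\psi_S .
\end{equation}
Here $\alpha^Q_{R,S}\in\M$ and $\langle f,\phi\rangle=\int f\phi\,d\mu$. For simple $f$, the series is summed generation by generation and is understood to converge weakly in $L_2(\A)$ at each end. We denote by $\|\Sha\|$ the norm on $L_2(\A)$, and by $\Sha^{Q}$ the part of the series indexed by $\D(Q)$. In a \emph{row Haar shift} the symbols multiply on the right.

L\'opez-S\'anchez, Martell and Parcet \cite{LMP} showed that the weak type $(1,1)$ of scalar shifts is governed by
\[
\Xi=\sup\big\{\|\phi_R\|_{L_\infty(\mu)}\|\psi_S\|_{L_1(\mu)}: Q\in\D,\ R\in\D_r(Q),\ S\in\D_s(Q)\big\}.
\]
Conde-Alonso and L\'opez-S\'anchez \cite[Theorem B]{CL} extended this to operator-valued functions. They proved that $\Sha$ maps $L_1(\A)$ into $L_{1,\infty}(\A)$ when the symbols are bounded and \emph{central}, $\Xi<\infty$, and
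\begin{equation}\label{eq:CLtest}
\int\|\Sha^Q(1_Q)\|_\M^2\,d\mu\le C_0\,\mu(Q)\qquad(Q\in\D).
\end{equation}
Their constant contains a term of order $(r+1)^3\,2^{(r+s)d}\,\Xi\sup\|\alpha^Q_{R,S}\|$. Cadilhac, Conde-Alonso and Parcet \cite{CCP} later observed that their Calder\'on--Zygmund decomposition gives a simpler proof under the same assumptions.

Without centrality the weak type $(1,1)$ fails, even for Haar multipliers and Lebesgue measure. Hong, L\'opez-S\'anchez, Martell and Parcet \cite{HLMP} found the right substitute: one writes $f=f_\col+f_\row$ and applies column operators to $f_\col$ and row operators to $f_\row$. They proved the resulting estimate for cancellative shifts over Lebesgue measure, using a dilation whose cost is exponential in the complexity. They also proved it for martingale transforms and paraproducts over regular filtrations. The closing remark of \cite{CL} raises the nondoubling case and explains the obstacle: one is led to $L_1$ norms of triangular truncations, which are unbounded. In this paper we settle that case.

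Our first result concerns martingales, and in it $(\A,\tau)$ may be any semifinite von Neumann algebra. A \emph{filtration} $(\B_m)_{m\in\Z}$ is an increasing sequence of von Neumann subalgebras, with weak-$*$ dense union, on each of which $\tau$ is semifinite. Let $\EE_m$ be the trace-preserving conditional expectations and put $\Delta_m=\EE_m-\EE_{m-1}$. Every $h\in L_2(\A)$ is the orthogonal sum $h_{-\infty}+\sum_m\Delta_mh$, where $h_{-\infty}=\lim_{m\to-\infty}\EE_mh$. One-sided filtrations are included by repeating the first algebra. Throughout, $C$ denotes an absolute constant.

\begin{mainthm}\label{thm:A}
Let $(\B_m)_{m\in\Z}$ be any filtration. Every $f\in L_1(\A)\cap\A$ has a splitting $f=f_\col+f_\row$ in $L_2(\A)$ with the following property. For each $\lambda>0$ and each $h\in\{f_\col,f_\row^*\}$, we can write $h=g+\beta+\gamma$ in $L_2(\A)$ so that:
\begin{enumerate}[\normalfont(a)]
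\item $\|g\|_2^2\le C\lambda\|f\|_1$;
\item $\beta_{-\infty}=0$ and $\sum_m\|\Delta_m\beta\|_1\le C\|f\|_1$;
\item there are decreasing projections $q_m\in\B_m$ such that, for all $m$,
\[
(\Delta_m\gamma)\,q_{m-2}=0,\qquad \gamma_{-\infty}\,q_m=0,\qquad
\tau\Big(1-\bigwedge_jq_j\Big)\le\frac{C}{\lambda}\|f\|_1 .
\]
\end{enumerate}
If $f$ is self-adjoint and lies in an abelian von Neumann subalgebra invariant under every $\EE_m$, then $f_\col=f_\row=f/2$.
\end{mainthm}

The noncommutative form of Gundy's decomposition \cite{Gu}, due to Parcet and Randrianantoanina \cite{PR}, has a column term and a row term, but both change with $\lambda$. In Theorem \ref{thm:A} the splitting is made \emph{before} $\lambda$ is chosen. This is what a bound on the quasi-norm of $L_{1,\infty}$ requires when different operators act on the two parts. The delay $m-2$ in (c), in place of the customary $m-1$, will absorb the complexity.

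We return to $\A=L_\infty(\mu)\overline\otimes\M$. Let $\A_k$ be the subalgebra of functions constant on the cubes of $\D_k$, and let $\E_k$ be the conditional expectation onto it. For a column shift of complexity $(r,s)$ define
\[
\Lambda(\Sha)=\sup\Big\{\frac{\|\Sha u\|_1}{\|u\|_1}:\ u\ne0\text{ simple},\ u=(\E_{k+r+1}-\E_k)u\text{ for some }k\Big\}.
\]
This quantity is controlled by the size of the blocks and by a local testing constant,
\[
\mathsf B(\Sha)=\sup_Q\|A_Q\|_{L_1(\A)\to L_1(\A)},\qquad
\Theta(\Sha)=\sup_{Q,\,a}\frac{\|\Sha^Q(1_Q\otimes a)\|_1}{\|1_Q\otimes a\|_1},
\]
where $a$ ranges over $L_1(\M)\cap\M$.

\begin{mainthm}\label{thm:B}
Let $\mu$ be a locally finite Borel measure and let $r\ge0$. For $f\in L_1(\A)\cap\A$, let $f=f_\col+f_\row$ be the splitting of Theorem \ref{thm:A} for the filtration $\B_m=\A_{m(r+1)}$. The following hold for every $s\ge 0$ and every column shift $\Sha$ of complexity $(r,s)$.
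\begin{enumerate}[\normalfont(i)]
\item We have
\[
\|\Sha f_\col\|_{1,\infty}\le C\big(\|\Sha\|+\Lambda(\Sha)\big)\|f\|_1 .
\]
\item Conversely, if $\|\Sha f_\col\|_{1,\infty}\le K\|f\|_1$ for all $f$, then
\[
\Lambda(\Sha)\le C(r+1)2^{(r+s+1)d}\big(K+\|\Sha\|\big).
\]
\item We have $\Lambda(\Sha)\le\Theta(\Sha)+(2r+1)\mathsf B(\Sha)$. If at least one of $\Phi$, $\Psi$ is cancellative, then $\Theta(\Sha)\le\|\Sha\|$.
\end{enumerate}
The symmetric statements hold for row shifts and $f_\row$.
\end{mainthm}

The splitting does not depend on the symbols, on the Haar systems or on $s$. By (i) and (ii), the row/column estimate holds for a given shift if and only if $\Lambda(\Sha)<\infty$. The necessity statements in \cite{LMP,CL} require the symbols to be nondegenerate, and no such assumption is made here.

To compare constants, note that the triangle inequality gives $\mathsf B(\Sha)\le2^{sd}\,\Xi\sup\|\alpha^Q_{R,S}\|$, and that \eqref{eq:CLtest} gives $\Theta(\Sha)\le C_0^{1/2}$ by the Cauchy--Schwarz inequality. So under the hypotheses of \cite{CL}, with centrality dropped,
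\begin{equation}\label{eq:compare}
\|\Sha f_\col\|_{1,\infty}\le C\Big(\|\Sha\|+C_0^{1/2}+(r+1)\,2^{sd}\,\Xi\sup\|\alpha^Q_{R,S}\|\Big)\|f\|_1 .
\end{equation}
The factor $(r+1)2^{sd}$ is optimal in $r$, $s$ and $d$; see Remark \ref{rem:sharp}. For scalar shifts and Lebesgue measure, linear growth in the complexity is known from \cite{Hy,HPTV}.

\begin{maincor}\label{cor:C}
A shift with central symbols is of weak type $(1,1)$ if and only if $\Lambda(\Sha)<\infty$, and
\[
\|\Sha\|_{L_1(\A)\to L_{1,\infty}(\A)}\le C\big(\|\Sha\|+\Theta(\Sha)+(r+1)\mathsf B(\Sha)\big).
\]
\end{maincor}

Theorem \ref{thm:A} also removes regularity from the weak-type part of \cite[Theorem~C]{HLMP}.

\begin{maincor}\label{cor:D}
Let $(\B_m)$ be any filtration of a semifinite von Neumann algebra. Let $\xi_m\in\B_m$ be contractions, and let $(b_m)$ be a martingale difference sequence for which $\Pi f=\sum_mb_m\EE_{m-1}f$ is bounded on $L_2$. Then
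\[
\Big\|\sum_m\xi_{m-1}\Delta_mf_\col\Big\|_{1,\infty}\le C\|f\|_1,\qquad
\|\Pi f_\col\|_{1,\infty}\le C\|\Pi\|_{L_2\to L_2}\|f\|_1 .
\]
The same estimates hold for $f_\row$ when the coefficients act on the right.
\end{maincor}

The proof of Theorem \ref{thm:A} starts, like \cite{HLMP}, from the nested Cuculescu projections of Randrianantoanina \cite{Ra05}, but it does not truncate along the whole nest. We first slice the martingale increments by size, through repeated Cholesky factorizations that respect all corners of the nest. We then truncate each slice along its own subnest, chosen so that the $L_1$ norms of the corners grow geometrically. This nonlinear truncation is bounded in $L_1$. The factorization step is a variant of Rutishauser's LR iteration \cite{Ru}, and its use as a cutoff is in the spirit of Pisier's work on triangular matrices \cite{Pi}. Grouping $r+1$ generations into one is the separation of scales used in \cite{Hy,HPTV}.

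\section{The row/column decomposition}

In this section we prove Theorem \ref{thm:A}. We write $f_m=\EE_mf$, and we use standard properties of singular values and distribution functions from \cite{FK}. Two families of functions will appear:
\[
\omega_\lambda(\xi)=\min\Big\{|\xi|,\frac{\xi^2}{\lambda}\Big\},\qquad
\theta_\kappa(\xi)=\frac{\xi}{1+\kappa\xi}.
\]
Note that $\theta_\kappa\circ\theta_{\kappa'}=\theta_{\kappa+\kappa'}$. The following classical result holds in any semifinite algebra; see also \cite{PR}.

\begin{cucu}
Let $0\le w\in L_1(\A)$, $\lambda>0$ and $m_0\in\Z$. Put $q_m=1$ for $m<m_0$ and $q_m=q_{m-1}-1_{(\lambda,\infty)}(q_{m-1}w_mq_{m-1})$ for $m\ge m_0$. Then the $q_m\in\B_m$ are decreasing projections, $q_mw_mq_m\le\lambda$ for $m\ge m_0$, and $\tau(1-\bigwedge_mq_m)\le\|w\|_1/\lambda$.
\end{cucu}

We need a version that starts at $-\infty$ and is monotone in the height.

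\begin{lemma}\label{lem:nest}
Let $0\le f\in L_1(\A)\cap\A$. There are projections $q_{a,m}\in\B_m$, $a,m\in\Z$, increasing in $a$, decreasing in $m$, and equal to $1$ when $2^a\ge\|f\|_\infty$, such that
\begin{gather*}
q_{a,m}f_mq_{a,m}\le2^a,\qquad q_{a,m}\le1_{[0,2^a]}(f_{-\infty}),\\
\tau\Big(1-\bigwedge_mq_{a,m}\Big)\le18\cdot2^{-a}\|f\|_1 .
\end{gather*}
\end{lemma}

\begin{proof}
The operator $f_{-\infty}$ is positive, belongs to every $\B_m$, and satisfies $\|f_{-\infty}\|_p\le\|f\|_p$ for $p=1,\infty$. Fix $0<\lambda<\|f\|_\infty$ and put $\ell=\lambda/3$. Choose $m_0>m_1>\cdots$ so that $v_i=f_{m_i}-f_{-\infty}$ satisfies $\|v_i\|_2^2\le2^{-i-1}\ell\|f\|_1$, and put $w_i=v_i^2/\ell$. Since $v_i\le\ell+w_i$,
\[
f_m=f_{-\infty}+\EE_mv_i\le f_{-\infty}+\ell+\EE_mw_i\qquad(m_{i+1}\le m\le m_i).
\]
Apply Cuculescu's construction at height $\ell$ to $f$ starting from $m_0$, and to each $w_i$ starting from $m_{i+1}$. Let $q_m(\lambda)$ be the infimum of $1_{[0,\ell]}(f_{-\infty})$ and of the $m$-th projections of all these sequences. Then $q_m(\lambda)f_mq_m(\lambda)\le\lambda$ for every $m$, and
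\[
\tau\Big(1-\bigwedge_mq_m(\lambda)\Big)\le\frac1\ell\Big(2\|f\|_1+\sum_i\|w_i\|_1\Big)\le\frac9\lambda\|f\|_1 .
\]
For $\lambda\ge\|f\|_\infty$ put $q_m(\lambda)=1$. The projections $q_{a,m}=\bigwedge_{b\ge a}q_m(2^b)$ have the required properties.
\end{proof}

The next estimate plays the role of \cite[Lemma 3.4]{Ra02}.

\begin{lemma}\label{lem:corner}
In the setting of Lemma \ref{lem:nest}, put $\delta_m=f_m-f_{m-2}$. For every $a$ we have $q_{a,m-2}\delta_mq_{a,m-2}\ge-2^a$ and
\[
\sum_m\tau\,\omega_{2^a}\big(q_{a,m-2}\,\delta_m\,q_{a,m-2}\big)\le24\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Write $\lambda=2^a$, $q_m=q_{a,m}$ and $\theta=\theta_{1/\lambda}$, so that $\theta(\xi)=\lambda-\lambda^2/(\lambda+\xi)$. Put $t_m=\tau\,\theta(q_mf_mq_m)\in[0,\|f\|_1]$. Fix $m$ and set
\[
F=q_{m-2}f_mq_{m-2},\qquad G=\EE_{m-2}F=q_{m-2}f_{m-2}q_{m-2},\qquad x=F-G.
\]
Since $F\ge0$ and $0\le G\le\lambda$, we have $x\ge-\lambda$. With $R_F=(\lambda+F)^{-1}$ and $R_G=(\lambda+G)^{-1}$, the resolvent identity gives
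\[
\theta(G)-\theta(F)=\lambda^2\big(-R_G\,x\,R_G+R_G\,x\,R_F\,x\,R_G\big).
\]
The first term has trace zero, because $R_G\in\B_{m-2}$ and $\EE_{m-2}x=0$. Moreover $R_G^2\ge(2\lambda)^{-2}$ and $R_F\ge(2\lambda+x)^{-1}$. Hence
\[
\tau\,\theta(G)-\tau\,\theta(F)\ge\tfrac14\,\tau\big(x^2(2\lambda+x)^{-1}\big)\ge\tfrac1{12}\,\tau\,\omega_\lambda(x).
\]
The singular values of $q_mf_mq_m=q_mFq_m$ are dominated by those of $F$, so $t_m\le\tau\,\theta(F)$. Thus $\tau\,\omega_\lambda(x)\le12(t_{m-2}-t_m)$. Now sum over even and odd $m$ separately.
\end{proof}

Lemma \ref{lem:corner} controls increments compressed on both sides, whereas Theorem \ref{thm:A} needs compression on one side only. Passing from one to the other is a problem about a single operator and a nest. In the next two lemmas, $(\NN,\tau)$ is a semifinite von Neumann algebra and $0=p_0\le p_1\le\dots\le p_N=1$ are projections in $\NN$. We view elements of $\NN$ as block matrices with respect to the $p_i-p_{i-1}$. Thus $k$ is upper triangular when $kp_i=p_ikp_i$ for all $i$.

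\begin{lemma}\label{lem:trunc}
For every self-adjoint $e\in L_2(\NN)$ there is $Y\in L_2(\NN)$ such that
\[
Y+Y^*=e,\qquad\|Y\|_2\le\|e\|_2,\qquad\|Yp_i\|_1\le4\|p_iep_i\|_1\quad(1\le i\le N).
\]
\end{lemma}

\begin{proof}
The numbers $c_i=\|p_iep_i\|_1\in[0,\infty]$ are nondecreasing. Divide $\{1,\dots,N\}$ into maximal intervals on which $\lceil\log_2c_i\rceil\in\Z\cup\{\pm\infty\}$ is constant. Let $P_l$ be the projection indexed by the right endpoint of the $l$-th interval, let $P_0=0$, and put
\[
Y=\frac12\sum_l(P_l+P_{l-1})\,e\,(P_l-P_{l-1}).
\]
Then $Y+Y^*=\sum_l(P_leP_l-P_{l-1}eP_{l-1})=e$. The blocks of $Y$ are those of $e$ multiplied by $0$, $\frac12$ or $1$, so $\|Y\|_2\le\|e\|_2$. If $i$ lies in the $l$-th interval, only the first $l$ summands contribute to $Yp_i$, and therefore
\[
\|Yp_i\|_1\le\sum_{l'\le l}\|P_{l'}eP_{l'}\|_1 .
\]
This sum vanishes if $c_i=0$. If $0<c_i<\infty$, its nonzero terms are bounded by distinct powers of $2$ not exceeding $2c_i$, so it is at most $4c_i$.
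\end{proof}

The second lemma cuts off an operator in all corners at once. The obvious choice $\theta_\kappa(z)$ would not do this, since functional calculus does not commute with compression.

\begin{lemma}\label{lem:chol}
Let $\kappa>0$ and let $z\in\NN\cap L_2(\NN)$ be self-adjoint with $\kappa z\ge-\frac12$. There is a self-adjoint $y\in\NN\cap L_2(\NN)$ such that, for every $i$:
\begin{enumerate}[\normalfont(a)]
\item $p_iyp_i$ is unitarily equivalent to $\theta_\kappa(p_izp_i)$ in $p_i\NN p_i$;
\item $\|p_i(z-y)p_i\|_1\le4\kappa\|p_izp_i\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $1+\kappa z\ge\frac12$, taking successive Schur complements gives a block Cholesky factorization $1+\kappa z=h^*h$. Here $h$ is invertible, and both $h$ and $k=h^{-1}$ are upper triangular with positive diagonal blocks. Put $y=k^*zk$.

By triangularity, $h_i=hp_i$ and $k_i=kp_i$ are mutually inverse elements of $p_i\NN p_i$, and
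\[
h_i^*h_i=p_i+\kappa\,p_izp_i,\qquad p_iyp_i=k_i^*(p_izp_i)k_i .
\]
Each corner is thus an instance of the same construction, and it suffices to treat $i=N$.

The polar decomposition is $h=U(1+\kappa z)^{1/2}$ with $U$ unitary. Hence $y=U\theta_\kappa(z)U^*$, which is (a), and $\|k\|_\infty\le\sqrt2$.

For (b), let $D$ be the block diagonal of $k$. From $h^*=(1+\kappa z)k$ we obtain $h^*-k=\kappa zk$. The operator $h^*$ is lower triangular with diagonal $D^{-1}$. So the strictly upper triangular part of $\kappa zk$ equals that of $-k$, and its diagonal equals $D^{-1}-D$. Since $D$ is positive, $|1-D|\le|D^{-1}-D|$. It follows that
\[
\|1-k\|_2\le\kappa\|zk\|_2\le\sqrt2\,\kappa\|z\|_2 .
\]
Finally $z-y=(1-k)^*z+k^*z(1-k)$, and H\"older's inequality gives $\|z-y\|_1\le(2+\sqrt2)\kappa\|z\|_2^2$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $A\in\Z$ and let $(p_a)_{a\le A}$ be increasing projections in $\NN$ with $p_A=1$. Let $x\in L_2(\NN)$ be self-adjoint with $\|x\|_\infty\le2^A$. Suppose that the corners $x_a=p_axp_a$ satisfy
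\[
x_a\ge-2^a,\qquad\tau\,\omega_{2^a}(x_a)\le M\qquad(a\le A).
\]
Then there is $X\in L_2(\NN)$ with $X+X^*=x$ such that, for every $a\le A$,
\begin{equation}\label{eq:GB}
Xp_a=G+B\quad\text{with}\quad\|G\|_2^2\le C2^aM,\quad\|B\|_1\le CM .
\end{equation}
If $x$ commutes with all the $p_a$, one can take $X=x/2$.
\end{proposition}

\begin{proof}
The last assertion follows by cutting $x_a/2$ at the spectral level $|x_a|=2^a$. In general, fix $a_0<A$. We first obtain \eqref{eq:GB} for $a_0\le a\le A$, working with the finite nest $0\le p_{a_0}\le\dots\le p_A$.

\smallskip
\emph{Step 1: iterated cutoffs.} Put $\kappa_n=2^{-n-2}-2^{-A-2}$, so that $\kappa_A=0$ and $\kappa_{n-1}=\kappa_n+2^{-n-2}$. For $n\le A$ we have
\begin{equation}\label{eq:theta}
|\theta_{\kappa_n}(\xi)|\le8\min\{|\xi|,2^n\},\qquad
\theta_{\kappa_n}(\xi)\ge-\tfrac43\,2^n\qquad(-2^n\le\xi\le2^A).
\end{equation}
Indeed, if $\xi<0$ then $1+\kappa_n\xi\ge\frac34$. If $\xi\ge0$ then $0\le\theta_{\kappa_n}(\xi)\le\xi\le2^A$, and for $n<A$ also $\theta_{\kappa_n}(\xi)\le1/\kappa_n\le2^{n+3}$.

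By downward induction we construct self-adjoint $y_n\in p_n\NN p_n$, $a_0\le n\le A$, such that
\begin{equation}\label{eq:equiv}
p_ay_np_a\text{ is unitarily equivalent to }\theta_{\kappa_n}(x_a)\text{ in }p_a\NN p_a\qquad(a_0\le a\le n).
\end{equation}
Start with $y_A=x$. Given $y_n$ with $n>a_0$, formulas \eqref{eq:theta} and \eqref{eq:equiv} show that $2^{-n-2}y_n\ge-\frac13$. Apply Lemma \ref{lem:chol} in $p_n\NN p_n$ with $z=y_n$ and $\kappa=2^{-n-2}$, and let $y_{n-1}=p_{n-1}yp_{n-1}$, where $y$ is the resulting operator. Part (a) of that lemma and the composition rule for $\theta_\kappa$ give \eqref{eq:equiv} for $n-1$.

\smallskip
\emph{Step 2: the slices.} Put $e_{a_0}=y_{a_0}$ and $e_n=y_n-y_{n-1}$ for $a_0<n\le A$. Then $x=\sum_ne_n$. By \eqref{eq:theta} and \eqref{eq:equiv},
\[
\|y_n\|_2^2\le64\,\tau\min\{x_n^2,4^n\}\le64\cdot2^n\,\tau\,\omega_{2^n}(x_n)\le64\cdot2^nM,
\]
and therefore
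\begin{equation}\label{eq:slice2}
\|e_n\|_2\le16\,(2^nM)^{1/2}.
\end{equation}
For $a_0\le a<n$, Lemma \ref{lem:chol}(b) gives
\[
\|p_ae_np_a\|_1\le2^{-n}\|p_ay_np_a\|_2^2\le64\,\tau\min\{2^{-n}x_a^2,2^n\}.
\]
For real $\xi$, the sum $\sum_{n>a}\min\{2^{-n}\xi^2,2^n\}$ is at most $2^{-a}\xi^2$ and also at most $4|\xi|$. Hence
\begin{equation}\label{eq:slice1}
\sum_{n>a}\|p_ae_np_a\|_1\le256\,\tau\,\omega_{2^a}(x_a)\le256M .
\end{equation}

\smallskip
\emph{Step 3: truncation.} Apply Lemma \ref{lem:trunc} to each $e_n$, obtaining $Y_n$, and let $X=\sum_nY_n$. Then $X+X^*=x$. For $a_0\le a\le A$ take
\[
G=\sum_{n\le a}Y_np_a,\qquad B=\sum_{n>a}Y_np_a .
\]
By \eqref{eq:slice2} and \eqref{eq:slice1}, $\|G\|_2\le55\,(2^aM)^{1/2}$ and $\|B\|_1\le1024M$.

\smallskip
\emph{Step 4: letting $a_0\to-\infty$.} For $a=A$ we have $B=0$, so the operators $X$ just constructed are bounded in $L_2(\NN)$ uniformly in $a_0$. Let $X$ now denote a weak limit along a subsequence. Then $X+X^*=x$. For fixed $a$, the terms $G$ converge weakly in $L_2$ along a further subsequence, and hence so do the terms $B$. Both $\|\cdot\|_2$ and $\|\cdot\|_1$ are weakly lower semicontinuous on $L_2(\NN)$, so \eqref{eq:GB} holds in the limit.
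\end{proof}

\subsection*{Proof of Theorem \ref{thm:A}}
Suppose first that $f\ge0$, and choose $A$ with $2^A\ge\|f\|_\infty$. Let $\NN=\bigoplus_m\B_m$, equipped with the sum of the traces. In the notation of Lemmas \ref{lem:nest} and \ref{lem:corner}, put
\[
x=(\delta_m)_{m\in\Z},\qquad p_a=(q_{a,m-2})_{m\in\Z}.
\]
We have $\|x\|_\infty\le\|f\|_\infty$ and $\|x\|_2^2\le2\|f\|_2^2$. By Lemma \ref{lem:corner}, Proposition \ref{prop:split} applies with $M=24\|f\|_1$. It yields $X=(X_m)_m\in L_2(\NN)$ with $X_m+X_m^*=\delta_m$. Since $p_a=1$ for $a\ge A$, estimate \eqref{eq:GB} holds for every $a\in\Z$. Define
\[
f_\col=\tfrac12f_{-\infty}+\sum_m\Delta_mX_m,\qquad f_\row=f_\col^* .
\]
The series converges in $L_2(\A)$ by orthogonality. As $\Delta_m\delta_m=\Delta_mf$, we have $f_\col+f_\row=f$.

Given $\lambda>0$, choose $a$ with $2^a\le\lambda<2^{a+1}$. Put $q_m=q_{a,m}$ and $e=1_{[0,2^a]}(f_{-\infty})$. Write $X_mq_{m-2}=G_m+B_m$ according to \eqref{eq:GB}, and set
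\begin{align*}
g&=\tfrac12f_{-\infty}e+\sum_m\Delta_mG_m,\qquad\qquad\beta=\sum_m\Delta_mB_m,\\
\gamma&=\tfrac12f_{-\infty}(1-e)+\sum_m\Delta_m\big(X_m(1-q_{m-2})\big).
\end{align*}
Then $f_\col=g+\beta+\gamma$. By orthogonality, $\|g\|_2^2\le2^a\|f\|_1+\|G\|_2^2$, which gives (a). Next, $\sum_m\|\Delta_m\beta\|_1\le2\|B\|_1$, which gives (b). Finally, $\Delta_m\gamma=(\Delta_mX_m)(1-q_{m-2})$ and $q_m\le e$, so (c) follows from Lemma \ref{lem:nest}.

For general $f$, take the positive and negative parts of the real and imaginary parts. This gives $f=\sum_{j=0}^3i^jf^{(j)}$ with $f^{(j)}\ge0$ and $\sum_j\|f^{(j)}\|_1\le2\|f\|_1$. Put $f_\col=\sum_ji^jf^{(j)}_\col$ and $f_\row=\sum_ji^jf^{(j)}_\row$. Both $f_\col$ and $f_\row^*$ are combinations of the $f_\col^{(j)}$ with unimodular coefficients. We combine the four decompositions with the same coefficients and take the infimum of the four sequences of projections.

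If $f=f^*$ lies in an abelian subalgebra invariant under the $\EE_m$, then so do its positive and negative parts and all the projections built in Lemma \ref{lem:nest}. In that case we choose $X=x/2$, and obtain $f_\col=f_\row=f/2$. \qed

\section{Noncommuting Haar shift operators}

All the weak-type estimates are instances of the following lemma, which holds for any filtration.

\begin{lemma}\label{lem:weak}
Let $T$ be a bounded operator on $L_2(\A)$, of norm $\|T\|$, such that:
\begin{enumerate}[\normalfont(1)]
\item $T(ue)=(Tu)e$ whenever $u=\Delta_mu$ and $e\in\B_{m-2}$, and whenever $u=u_{-\infty}$ and $e\in\bigcap_m\B_m$;
\item $\|Tu\|_1\le\Lambda\|u\|_1$ whenever $u=\Delta_mu\in L_1(\A)\cap L_2(\A)$.
\end{enumerate}
Then $\|Th\|_{1,\infty}\le C(\|T\|+\Lambda)\|f\|_1$ for $h\in\{f_\col,f_\row^*\}$.
\end{lemma}

\begin{proof}
We may assume $T\ne0$. Given $t>0$, decompose $h=g+\beta+\gamma$ at height $\lambda=t/\|T\|$, and put $q=\bigwedge_mq_m$. By (1),
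\[
T(\Delta_m\gamma)\,q=T\big((\Delta_m\gamma)q_{m-2}\big)\,q=0 .
\]
The projection $e=\bigvee_mq_m$ lies in every $\B_m$ and satisfies $\gamma_{-\infty}e=0$, so also $T(\gamma_{-\infty})q=T(\gamma_{-\infty}e)q=0$. Summing in $L_2$ gives $(T\gamma)q=0$. By (2), $\|T\beta\|_1\le\Lambda\sum_m\|\Delta_m\beta\|_1$. Chebyshev's inequality now yields
\[
\tau\{|Th|>t\}\le\frac{4\|Tg\|_2^2}{t^2}+\frac{2\|T\beta\|_1}{t}+\tau(1-q)\le\frac Ct\big(\|T\|+\Lambda\big)\|f\|_1 .\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{thm:B}}
If $\Sha$ is a row shift, then $f\mapsto(\Sha f^*)^*$ is a column shift. Since Lemma \ref{lem:weak} covers $f_\row^*$, it suffices to consider column shifts. For $Q\in\D_j$, definition \eqref{eq:shift} shows that
\begin{equation}\label{eq:block}
A_Q=A_Q\E_{j+r+1}=\E_{j+s+1}A_Q,\qquad A_Q(ue)=(A_Qu)e\quad(e\in\A_j).
\end{equation}
In particular, $\Sha$ commutes with right multiplication by $\bigcap_k\A_k$, which contains the constants $\M$.

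\smallskip
\emph{Proof of} (i). Let $u=\Delta_mu$ be simple, put $k=(m-1)(r+1)$, and let $e\in\B_{m-2}=\A_{k-r-1}$. Then $\E_ku=\E_k(ue)=0$. By \eqref{eq:block}, the blocks of generation $j<k-r$ annihilate both $u$ and $ue$, while the remaining blocks commute with right multiplication by $e$. Thus $\Sha(ue)=(\Sha u)e$.

Simple functions are dense in $L_2$ and in $L_1\cap L_2$, and $\Delta_m$ preserves them. So hypothesis (1) of Lemma \ref{lem:weak} holds, and (2) holds with $\Lambda=\Lambda(\Sha)$. This proves (i).

\smallskip
\emph{Proof of} (iii). Let $u=(\E_{k+r+1}-\E_k)u$ be simple, with value $u_Q$ on $Q\in\D_{k+r+1}$. Again the generations $j<k-r$ do not contribute, so
\[
\Sha u=\sum_{j=k-r}^{k+r}\ \sum_{Q\in\D_j}A_Q(1_Qu)+\sum_{Q\in\D_{k+r+1}}\Sha^Q(1_Q\otimes u_Q).
\]
Therefore $\|\Sha u\|_1\le\big((2r+1)\mathsf B(\Sha)+\Theta(\Sha)\big)\|u\|_1$.

If $\Phi$ is cancellative, then $\Sha^Q(1_Q\otimes a)=0$. For the other case, factor $a\in L_1(\M)\cap\M$ as $a=a_1a_2$ with $a_1,a_2\in\M$ and $\|a_1\|_2=\|a_2\|_2=\|a\|_1^{1/2}$. Then
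\[
1_Q\Sha(1_Q\otimes a)=\Sha(1_Q\otimes a_1)\,(1_Q\otimes a_2),
\]
and H\"older's inequality gives, for every column shift,
\begin{equation}\label{eq:local}
\|1_Q\Sha(1_Q\otimes a)\|_1\le\|\Sha\|\,\mu(Q)\|a\|_1 .
\end{equation}
If $\Psi$ is cancellative, the functions $\psi_S$ are orthogonal. Hence $\Sha^Q$ is $\Sha$ followed by an orthogonal projection, and $\|\Sha^Q\|\le\|\Sha\|$. Applying \eqref{eq:local} to $\Sha^Q$ gives $\Theta(\Sha)\le\|\Sha\|$.

\smallskip
\emph{Proof of} (ii). Let $J\in\D_k$ have positive measure, let $L$ be its parent, and put
\[
u_J=\frac{1_J}{\mu(J)}-\frac{1_L}{\mu(L)} .
\]
If $e\in\M$ is a projection of finite trace, the last assertion of Theorem \ref{thm:A} applies to $u_J\otimes e$. The hypothesis therefore gives
\begin{equation}\label{eq:test}
\|\Sha(u_J\otimes e)\|_{1,\infty}\le4K\nu(e).
\end{equation}
For $a\in L_1(\M)\cap\M$ define
\[
W(a)=\Sha(u_J\otimes a)-\frac{1_J\Sha(1_J\otimes a)}{\mu(J)}+\frac{1_L\Sha(1_L\otimes a)}{\mu(L)} .
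\]
By \eqref{eq:local}, the last two terms have $L_1$ norm at most $\|\Sha\|\,\|a\|_1$ each.

We examine $W(a)$ on three sets. On $J$ it vanishes. On $L\setminus J$ it equals $\Sha(1_J\otimes a)/\mu(J)$, and only cubes $Q\supseteq L$ contribute. Outside $L$ it equals $\Sha(u_J\otimes a)$. There only cubes $Q\supsetneq L$ contribute, and by \eqref{eq:block} they must be contained in the $r$-th ancestor $L^{(r)}$ of $L$. Consequently $W(a)$ is supported in $L^{(r)}$ and is constant on each of the $N=2^{(r+s+1)d}$ cubes $P\in\D_{k+s}$ contained in $L^{(r)}$.

Suppose $\mu(P)>0$. The value of $W(a)$ on $P$ is an $L_2(\M)$-bounded function of $a$ that commutes with right multiplications. So it equals $w_Pa$ for some $w_P\in\M$. If $w_P\ne0$, choose a nonzero projection $e$ of finite trace below the spectral projection of $|w_P|$ for $(\|w_P\|/2,\infty)$. Then $|w_Pe|\ge\frac12\|w_P\|e$. Using \eqref{eq:test},
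\[
\tfrac12\|w_P\|\,\mu(P)\,\nu(e)\le\|W(e)\|_{1,\infty}\le C\big(K+\|\Sha\|\big)\nu(e).
\]
Summing over $P$, we obtain
\[
\|\Sha(u_J\otimes a)\|_1\le CN\big(K+\|\Sha\|\big)\|a\|_1 .
\]
A simple function $v=(\E_k-\E_{k-1})v$ equals $\sum_Ju_J\otimes a_J$, where $a_J=\int_Jv\,d\mu$ and $\sum_J\|a_J\|_1=\|v\|_1$. Thus $\|\Sha v\|_1\le CN(K+\|\Sha\|)\|v\|_1$. Each $u$ in the definition of $\Lambda(\Sha)$ is a sum of $r+1$ such functions, each of norm at most $2\|u\|_1$. This proves (ii). \qed

\subsection*{Proof of Corollary \ref{cor:C}}
A shift with central symbols is both a column shift and a row shift. Hence Theorem \ref{thm:B} bounds both terms on the right of
\[
\|\Sha f\|_{1,\infty}\le2\|\Sha f_\col\|_{1,\infty}+2\|\Sha f_\row\|_{1,\infty}.
\]
The estimate extends to $L_1(\A)$ by density. Conversely, weak type $(1,1)$ implies an estimate of the form \eqref{eq:test}, which is all that the proof of (ii) uses. \qed

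\subsection*{Proof of Corollary \ref{cor:D}}
Both operators satisfy hypothesis (1) of Lemma \ref{lem:weak}. The martingale transform is an $L_2$ contraction and satisfies (2) with $\Lambda=1$.

For the paraproduct, consider the map
\[
\Pi_mv=(1-\EE_m)\Pi v=\sum_{j>m}b_jv\qquad(v\in L_2(\B_m)).
\]
It has norm at most $\|\Pi\|$, commutes with right multiplication by $\B_m$, and agrees with $\Pi$ on $m$-th martingale differences. If $u=\Delta_mu\in L_1(\A)\cap\A$, factor $u=u_1u_2$ in $\B_m$ with $\|u_1\|_2=\|u_2\|_2=\|u\|_1^{1/2}$. Then
\[
\|\Pi u\|_1=\|(\Pi_mu_1)u_2\|_1\le\|\Pi\|\,\|u\|_1 .
\]
By density, (2) holds with $\Lambda=\|\Pi\|$. The row statements follow by taking adjoints. \qed

\begin{remark}\label{rem:sharp}
The dependence on the complexity in \eqref{eq:compare} and in Corollary \ref{cor:C} is attained for all $r\ge1$, $s\ge0$ and $d\ge1$. Take $\M=\mathbb C$, Lebesgue measure and the standard lattice, and let $\varepsilon_j(x)=(-1)^{\lfloor2^{j+1}x_1\rfloor}$. For $Q\in\D_j$ put
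\[
\phi_Q=|Q|^{-1/2}\varepsilon_j1_Q,\qquad\psi_Q=|Q|^{-1/2}1_Q .
\]
Let $\alpha^Q_{R,S}=2^{-(r+s)d/2}$ when $Q\in\D_k$ with $0\le k<r$, and $\alpha^Q_{R,S}=0$ otherwise. Then
\[
\Sha f=\sum_{k=0}^{r-1}\E_k(\varepsilon_{k+r}f).
\]
Here $\Xi=2^{(r-s)d/2}$, so $\mathsf B(\Sha)\le2^{sd}\,\Xi\sup|\alpha^Q_{R,S}|=1$. Since $\Phi$ is cancellative, $\Theta(\Sha)=C_0=0$. The $k$-th summand depends only on $(\E_{k+r+1}-\E_{k+r})f$, so $\|\Sha\|\le\sqrt r$. On the other hand, the Riesz product
\[
f=1_{[0,1)^d}\prod_{j=r}^{2r-1}(1+\varepsilon_j)
\]
satisfies $\|f\|_1=1$ and $\Sha f=r\,1_{[0,1)^d}$. Thus $\|\Sha f\|_{1,\infty}=r$. As the symbols are scalar, no choice of splitting can improve on this by more than an absolute factor.
\end{remark}

\begin{remark}
The assumption that $f$ is bounded serves to place both parts in $L_2(\A)$, where $\Sha$ is defined. Any $f\in L_1(\A)$ can be written as $\sum_{j\ge0}f^{(j)}$ with $f^{(j)}$ bounded and $\|f^{(j)}\|_1\le2\cdot4^{-j}\|f\|_1$. We have $\|\sum_jh_j\|_{1,\infty}\le\sum_j2^{j+1}\|h_j\|_{1,\infty}$, and Lemma \ref{lem:weak} applies to the identity. Hence $\sum_jf^{(j)}_\col$ converges in $L_{1,\infty}(\A)$. If $\Lambda(\Sha)<\infty$, so does $\sum_j\Sha f^{(j)}_\col$, and its sum obeys the bound in Theorem \ref{thm:B}(i). The same applies to the row parts.
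\end{remark}

\begin{remark}
The splitting in Theorem \ref{thm:B} depends on $r$, through the filtration $(\A_{m(r+1)})_m$. For Lebesgue measure, the splitting of \cite{HLMP} does not depend on the complexity. We do not know whether, for an arbitrary measure, a single splitting can serve all values of $r$ at once.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CCP} L. Cadilhac, J.M. Conde-Alonso and J. Parcet, Spectral multipliers in group algebras and noncommutative Calder\'on-Zygmund theory. \emph{J. Math. Pures Appl.} 163 (2022), 450--472.

\bibitem{CL} J.M. Conde-Alonso and L.D. L\'opez-S\'anchez, Operator-valued dyadic harmonic analysis beyond doubling measures. \emph{Proc. Amer. Math. Soc.} 144 (2016); arXiv:1412.4937.

\bibitem{Cu} I. Cuculescu, Martingales on von Neumann algebras. \emph{J. Multivariate Anal.} 1 (1971), 17--27.

\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators. \emph{Pacific J. Math.} 123 (1986), 269--300.

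\bibitem{Gu} R.F. Gundy, A decomposition for $L^1$-bounded martingales. \emph{Ann. Math. Statist.} 39 (1968), 134--138.

\bibitem{HLMP} G. Hong, L.D. L\'opez-S\'anchez, J.M. Martell and J. Parcet, Calder\'on-Zygmund operators associated to matrix-valued kernels. \emph{Int. Math. Res. Not.} 2014, no. 5, 1221--1252.

\bibitem{Hy} T. Hyt\"onen, The sharp weighted bound for general Calder\'on-Zygmund operators. \emph{Ann. of Math.} 175 (2012), 1473--1506.

\bibitem{HPTV} T. Hyt\"onen, C. P\'erez, S. Treil and A. Volberg, Sharp weighted estimates for dyadic shifts and the $A_2$ conjecture. \emph{J. Reine Angew. Math.} 687 (2014), 43--86.

\bibitem{LMP} L.D. L\'opez-S\'anchez, J.M. Martell and J. Parcet, Dyadic harmonic analysis beyond doubling measures. \emph{Adv. Math.} 267 (2014), 44--93.

\bibitem{PR} J. Parcet and N. Randrianantoanina, Gundy's decomposition for non-commutative martingales and applications. \emph{Proc. London Math. Soc.} 93 (2006), 227--252.

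\bibitem{Pi} G. Pisier, Interpolation between $H^p$ spaces and non-commutative generalizations I. \emph{Pacific J. Math.} 155 (1992), 341--368.

\bibitem{Ra02} N. Randrianantoanina, Non-commutative martingale transforms. \emph{J. Funct. Anal.} 194 (2002), 181--212.

\bibitem{Ra05} N. Randrianantoanina, A weak type inequality for non-commutative martingales and applications. \emph{Proc. London Math. Soc.} 91 (2005), 509--542.

\bibitem{Ru} H. Rutishauser, Solution of eigenvalue problems with the LR-transformation. \emph{Nat. Bur. Standards Appl. Math. Ser.} 49 (1958), 47--81.

\end{thebibliography}

\end{document}
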